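\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,titlesec}
\usepackage[all]{xy}

\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Thm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Exa}[subsection]{Example}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Par}[subsection]{}

\newcommand{\B}{\mathscr{B}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\Epi}{\operatorname{\mathsf{Epi}}}
\newcommand{\Mono}{\operatorname{\mathsf{Mono}}}
\newcommand{\StrEpi}{\operatorname{\mathsf{StrEpi}}}
\newcommand{\StrMono}{\operatorname{\mathsf{StrMono}}}
\newcommand{\Hom}{\operatorname{Hom}}
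\newcommand{\op}{\mathrm{op}}
\newcommand{\gto}{\rightsquigarrow}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{\large\textbf{Enriched factorizations by least subobjects}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}%
\footnotetext{Keywords: enriched categories; factorization systems; strong monomorphisms; graded morphisms}%
\footnotetext{2020 Mathematics Subject Classification: 18A20, 18A32, 18D20}}

\begin{abstract}
In 2014, Lucyshyn-Wright gave eight sets of conditions under which an enriched category carries an enriched (Epi, Strong mono) or (Strong epi, Mono) factorization system. We give a short, self-contained proof of this theorem, working directly from the definitions with one intersection, one equalizer, and one pullback. The proof shows that the hypotheses on enriched kernel pairs and cokernel pairs can be deleted. For the first of the two systems, one may instead keep the cokernel pairs and dispense with cotensors.
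\end{abstract}

\section{Introduction}

The image of a function is the least subset of its codomain through which it factors. In a complete well-powered category this recipe can be read in two ways. Taking the least subobject, one factors each morphism as a strong epi followed by a mono; taking the least \textit{strong} subobject, one factors it as an epi followed by a strong mono. In each case one obtains a factorization system in the sense of Freyd and Kelly \cite{FK}.

For a category $\B$ enriched in $\V$, Day \cite{Day} replaced the diagonal lifting property by a condition on hom-objects, and so arrived at an enriched notion of strong mono. The theory of enriched factorization systems was developed by Lucyshyn-Wright \cite{LW}, and it culminates in an existence theorem for the enriched forms of the two systems above (\cite{LW} 7.14). The proof there, which is the only one we know in the literature, draws on more than two dozen preceding results. It begins with stability properties of the intended right class $\M$, obtained from cartesian arrows and weighted limits (\S 4 there). A lemma of Cassidy, H\'ebert, and Kelly (\cite{CHK} 3.1) then yields an ordinary factorization system with right class $\M$, and a comparison theorem (\cite{LW} 5.7) shows that this system is enriched. Finally the left class has to be identified. This is done with enriched cokernel pairs (\cite{LW} 6.5) or, in a separate argument for tensored and cotensored categories, with \cite{FK} 2.1.4.

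We avoid these steps by fixing \textit{both} classes at the outset. They are then orthogonal by definition, and the task is to see that the first factor through the least subobject lies in the left class. Written in terms of generalized elements of hom-objects, enriched orthogonality to an enriched mono is a single implication (\S\ref{sec:graded}). With it, an equalizer shows that the first factor is epi, which settles the first system, and one pullback settles the second (\S\ref{sec:least}). No ordinary factorization system is constructed, and we never need to know that enriched strong monos are stable under pullbacks or cotensors. Since cokernel pairs are not needed either, the tensored and cotensored cases become instances of the others. The outcome, Theorem \ref{thm:main}, is the whole of \cite{LW} 7.14 with four of its eight sets of hypotheses weakened.

The devices that we use are not new. For ordinary categories, the argument by intersections and equalizers is classical; see \cite{Ke69}, \cite{CHK} \S 3, and \cite{AHS} \S 14. Our pullback combines the one in \cite{CHK} 3.1 with the transposition of lifting problems across a cotensor, for which see \cite{Ke82} \S 6.1, \cite{nLab}, and \cite{LW} 5.4. The treatment of generalized elements of hom-objects as \textit{graded morphisms} goes back to Wood \cite{Wood}; see also \cite{LW25}. What we add is the observation that the classical argument, run with graded morphisms, proves the enriched theorem outright and under weaker hypotheses. References below serve only as attributions; no proof depends on them.

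\section{Preliminaries on enriched orthogonality}\label{sec:prelim}

Throughout, $\V$ is a closed symmetric monoidal category, not necessarily complete or cocomplete, and $\B$ is a $\V$-category. Neither need be locally small. Terms without the prefix $\V$ refer to the underlying ordinary category of $\B$. Limits, cotensors, and representatives of subobjects are taken to be chosen, so that our construction assigns a definite factorization to each morphism. The terminology is that of \cite{Dub,Day,LW}.

\begin{Def}\label{def:basic}\leavevmode
\begin{enumerate}
\item A \textit{$\V$-mono} (resp.\ \textit{$\V$-limit}) is a morphism (resp.\ cone) of $\B$ that every functor $\B(A,-):\B\to\V$ carries to a mono (resp.\ limit cone). A \textit{$\V$-intersection} is a wide $\V$-pullback of $\V$-monos with a common codomain. The notions of \textit{$\V$-epi} and \textit{$\V$-colimit} are dual. We write $\Mono_\V\B$ and $\Epi_\V\B$ for the classes of $\V$-monos and $\V$-epis.
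\item Given $e:A\to C$ and $n:X\to Y$, we write $e\downarrow_\V n$ when
$$
\xymatrix@C=9ex{
\B(C,X)\ar[r]^{\B(C,n)}\ar[d]_{\B(e,X)} & \B(C,Y)\ar[d]^{\B(e,Y)}\\
\B(A,X)\ar[r]_{\B(A,n)} & \B(A,Y)
}
$$
is a pullback in $\V$. For a class $\sH$ of morphisms, $\sH^{\downarrow_\V}$ consists of the $n$ with $h\downarrow_\V n$ for all $h\in\sH$, and $\sH^{\uparrow_\V}$ of the $e$ with $e\downarrow_\V h$ for all $h\in\sH$.
\item The \textit{$\V$-strong-monos} and \textit{$\V$-strong-epis} form the classes
\begin{align*}
\StrMono_\V\B&=\Mono_\V\B\cap(\Epi_\V\B)^{\downarrow_\V},\\
\StrEpi_\V\B&=\Epi_\V\B\cap(\Mono_\V\B)^{\uparrow_\V}.
\end{align*}
\item A pair $(\E,\M)$ is a \textit{$\V$-factorization-system} if $\E^{\downarrow_\V}=\M$, $\M^{\uparrow_\V}=\E$, and every morphism has the form $m\cdot e$ with $e\in\E$ and $m\in\M$.
\item $\B$ is \textit{well-powered with respect to} a class $\M$ of monos if the $\M$-morphisms into any given object form a set up to isomorphism. \textit{Co-well-poweredness} is dual.
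\end{enumerate}
\end{Def}

\section{Graded morphisms}\label{sec:graded}

\begin{Def}
A \textit{graded morphism} $x:A\gto B$, of \textit{grade} $V\in\V$, is a morphism $x:V\to\B(A,B)$ in $\V$. Thus the morphisms of $\B$ are the graded morphisms whose grade is the unit object. For morphisms $h:A'\to A$ and $g:B\to B'$ we put
$$g\cdot x\cdot h:=\B(h,g)\circ x:A'\gto B'.$$
This composition preserves grades, and it is associative because $\B(-,-)$ is a functor. We write $x\leq g$ if $x=g\cdot y$ for some graded morphism $y$, necessarily of the same grade as $x$.
\end{Def}

\begin{Par}\label{par:dictionary}
Monos and limits in $\V$ are defined by testing against morphisms out of an arbitrary object $V$. So Definition \ref{def:basic} unwinds as follows.
\begin{enumerate}
\item[(a)] A morphism $m$ is a $\V$-mono iff $m\cdot x=m\cdot y$ implies $x=y$ for graded $x,y$. Dually, $e$ is a $\V$-epi iff $x\cdot e=y\cdot e$ implies $x=y$.
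\item[(b)] A $\V$-limit is a cone that is universal for cones of graded morphisms of any one grade. Hence a $\V$-equalizer $j$ of $a,b$ is a $\V$-mono, and $x\leq j$ iff $a\cdot x=b\cdot x$. Likewise a $\V$-intersection $m$ of $\V$-monos $m_i$ is a $\V$-mono, and $x\leq m$ iff $x\leq m_i$ for all $i$.
\item[(c)] We have $e\downarrow_\V n$ iff for all graded $x,y$ with $x\cdot e=n\cdot y$ there is a unique graded $w$ with $n\cdot w=x$ and $w\cdot e=y$.
\end{enumerate}
Taking the unit grade, we see that each of these notions implies its ordinary counterpart. If $n$ is a $\V$-mono, then in (c) the equation $n\cdot w=x$ forces both $w\cdot e=y$ and the uniqueness of $w$. So for $e:A\to C$ and a $\V$-mono $n:X\to Y$, the relation $e\downarrow_\V n$ says exactly that
\begin{equation}\label{eq:orth}
x\cdot e\leq n\quad\Longrightarrow\quad x\leq n\qquad\text{for all }x:C\gto Y.
\end{equation}
\end{Par}

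\begin{Par}
If $\B$ is cotensored, then the graded morphisms $x:A\gto B$ of grade $V$ correspond bijectively to the morphisms $\overline{x}:A\to[V,B]$. This bijection is natural in $A$ and $B$:
\begin{equation}\label{eq:transpose}
\overline{g\cdot x\cdot h}=[V,g]\cdot\overline{x}\cdot h.
\end{equation}
\end{Par}

\begin{Lem}[cf.\ \cite{LW} 2.4, 2.5]\label{lem:ordinary}\leavevmode
\begin{enumerate}
\item If $\B$ is cotensored, then every epi is a $\V$-epi.
\item If $\B$ has $\V$-kernel-pairs, then every mono is a $\V$-mono.
\item If $\B$ is tensored, then every limit is a $\V$-limit.
\end{enumerate}
\end{Lem}
\begin{proof}
1. If $e$ is epi and $x\cdot e=y\cdot e$, then $\overline{x}\cdot e=\overline{y}\cdot e$, so $\overline{x}=\overline{y}$ and $x=y$.

2. The $\V$-kernel-pair $p,q$ of a mono $m$ has $p=q$. If $m\cdot x=m\cdot y$, then by \ref{par:dictionary}(b) there is a graded $z$ with $x=p\cdot z=q\cdot z=y$.

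3. Each $\B(A,-):\B\to\V$ has the left adjoint $(-)\otimes A$, so it preserves limits.
\end{proof}

\section{Enriched factorization systems from least subobjects}\label{sec:least}

We first construct the factorization, for both choices of right class at once.

\begin{Prop}\label{prop:least}
Let $\M$ be either $\Mono_\V\B$ or $\StrMono_\V\B$, and suppose that $\B$ has small $\V$-limits and is well-powered with respect to $\M$. Then every morphism $f:A\to B$ has a factorization $A\xrightarrow{e}C\xrightarrow{m}B$ with $m\in\M$ and with the following properties:
\begin{enumerate}
\item Any morphism $j:P\to C$ with $e\leq j$ and $m\cdot j\in\M$ has a section.
\item $e$ is an epi.
\end{enumerate}
\end{Prop}
\begin{proof}
We have $\M=\Mono_\V\B\cap\sH^{\downarrow_\V}$, where $\sH$ is either empty or $\Epi_\V\B$. Take a set of representatives $m_i$ for the $\M$-morphisms into $B$ through which $f$ factors, and let $m:C\to B$ be their $\V$-intersection. Then $f=m\cdot e$ for a unique $e$. Moreover $m\in\M$ by \eqref{eq:orth}: if $h\in\sH$ and $x\cdot h\leq m$, then for each $i$ we have $x\cdot h\leq m_i$ and hence $x\leq m_i$, so that $x\leq m$.

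1. Here $f\leq m\cdot j\in\M$, so $m\cdot j$ is isomorphic to some $m_i$. Thus $m=m\cdot j\cdot s$ for some $s$, and $j\cdot s=1_C$ since $m$ is mono.

2. Let $a,b$ be morphisms with $a\cdot e=b\cdot e$, and let $j$ be their $\V$-equalizer, so that $e\leq j$. We check by \eqref{eq:orth} that the $\V$-mono $m\cdot j$ lies in $\M$. Suppose $x\cdot h=m\cdot j\cdot y$ with $h\in\sH$. Since $m\in\M$, we can write $x=m\cdot z$. Cancelling the $\V$-mono $m$ gives $z\cdot h=j\cdot y$, so $a\cdot z\cdot h=b\cdot z\cdot h$. Cancelling the $\V$-epi $h$ gives $a\cdot z=b\cdot z$, so $z\leq j$ and $x\leq m\cdot j$, as required. By 1, $j$ has a section, and so $a\cdot j=b\cdot j$ yields $a=b$.
\end{proof}

\begin{Prop}\label{prop:systems}
Suppose that $\B$ has small $\V$-limits.
\begin{enumerate}
\item If every epi in $\B$ is a $\V$-epi and $\B$ is well-powered with respect to $\V$-strong-monos, then $(\Epi_\V\B,\StrMono_\V\B)$ is a $\V$-factorization-system.
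\item If $\B$ is cotensored and well-powered with respect to $\V$-monos, then the pair $(\StrEpi_\V\B,\Mono_\V\B)$ is a $\V$-factorization-system.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $(\E,\M)$ be the pair in question, and factor a morphism $f:A\to B$ as in \ref{prop:least}. The epi $e:A\to C$ is a $\V$-epi, by hypothesis in case 1 and by \ref{lem:ordinary}(1) in case 2. In case 1 this says that $e\in\E$.

To see that $e\in\E$ in case 2, we verify \eqref{eq:orth} for a $\V$-mono $n:X\to Y$. Let $x:C\gto Y$ have grade $V$, with $x\cdot e\leq n$. By \eqref{eq:transpose}, composition with $[V,n]$ corresponds to composition with $n$, so $[V,n]$ is a mono and $\overline{x}\cdot e\leq[V,n]$. Hence in the pullback
$$
\xymatrix{
P\ar[r]^-{p}\ar[d]_{j} & [V,X]\ar[d]^{[V,n]}\\
C\ar[r]_-{\overline{x}} & [V,Y]
}
$$
$j$ is a mono and $e\leq j$. The mono $m\cdot j$ is a $\V$-mono by \ref{lem:ordinary}(2), so $j$ has a section $s$ by \ref{prop:least}(1). Then $\overline{x}=[V,n]\cdot p\cdot s$, and therefore $x\leq n$.

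In both cases, then, every $f$ is $m\cdot e$ with $e\in\E$ and $m\in\M$, and the rest is the usual argument (cf.\ \cite{FK} 2.2.1, \cite{LW} 6.7). By their definitions, $\E$ and $\M$ are closed under composition with isomorphisms and satisfy $\E\subseteq\M^{\uparrow_\V}$ and $\M\subseteq\E^{\downarrow_\V}$. If $f\in\M^{\uparrow_\V}$, then $f\downarrow_\V m$, and \ref{par:dictionary}(c) applied to $1_B\cdot f=m\cdot e$ gives a $w$ with $m\cdot w=1_B$. So the mono $m$ is invertible and $f\in\E$. If $f\in\E^{\downarrow_\V}$, then $e\downarrow_\V f$, and $m\cdot e=f\cdot 1_A$ gives a $w$ with $w\cdot e=1_A$. So the epi $e$ is invertible and $f\in\M$.
\end{proof}

\begin{Rem}
Well-poweredness and infinite limits served only to form $m$. The same proof therefore applies if $\B$ has instead finite $\V$-limits and $\V$-intersections of class-indexed families of $\M$-morphisms, as in the finitely well-complete setting of \cite{CHK} and \cite{LW} 7.5.
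\end{Rem}

\begin{Rem}
By \ref{lem:ordinary}(1) and the dual of \ref{lem:ordinary}(2), the hypothesis on epis in \ref{prop:systems}(1) holds if $\B$ has cotensors \textit{or} $\V$-cokernel-pairs, whereas \cite{LW} 7.14 1(a) asks for both. The next example, which is not needed for the theorem, shows that this hypothesis cannot simply be omitted.
\end{Rem}

\begin{Exa}
Let $\V$ be the category of $\ZZ$-graded abelian groups, and let the objects of $\B$ be the abelian groups. Writing $A[2]=\{a\in A\mid 2a=0\}$, let $\B(A,B)$ be $\Hom(A,B)$ in degree $0$, $\Hom(A[2],B)$ in degree $1$, and zero in other degrees. Two maps of degree $1$ compose to zero, and the other composites are the evident ones. The underlying category is that of abelian groups, which is complete and well-powered, and its limits are $\V$-limits. The surjection $f:\ZZ\to\ZZ/2$ is not a $\V$-epi, since $\B(f,\ZZ/2)$ is the map $\ZZ/2\to 0$ in degree $1$. As $f$ factors through no proper subobject, it is not a $\V$-epi followed by a $\V$-mono.
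\end{Exa}

We can now read off the theorem. Each of its four items has two readings, and these correspond, in order, to the cases 1(a) and 2(c), 1(b) and 2(d), 1(c) and 2(a), 1(d) and 2(b) of \cite{LW} 7.14. There, $\V$-cokernel-pairs are also assumed in item 1, and $\V$-kernel-pairs in item 3.

\begin{Thm}\label{thm:main}
Under any one of the following hypotheses on a $\V$-category $\B$, the pair
$$(\Epi_\V\B,\StrMono_\V\B)\qquad\bigl(\text{resp. }(\StrEpi_\V\B,\Mono_\V\B)\bigr)$$
is a $\V$-factorization-system on $\B$.
\begin{enumerate}
\item $\B$ has cotensors and small $\V$-limits, and is well-powered with respect to $\V$-strong-monos (resp.\ $\V$-monos).
\item $\B$ has tensors, cotensors, and small limits, and is well-powered with respect to strong monos (resp.\ monos).
\item $\B$ has tensors and small $\V$-colimits, and is co-well-powered with respect to $\V$-epis (resp.\ $\V$-strong-epis).
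\item $\B$ has tensors, cotensors, and small colimits, and is co-well-powered with respect to epis (resp.\ strong epis).
\end{enumerate}
\end{Thm}
\begin{proof}
Under 1, apply \ref{prop:systems} and \ref{lem:ordinary}(1).

Hypothesis 2 implies hypothesis 1. Indeed, the limits are $\V$-limits by \ref{lem:ordinary}(3), and every $\V$-mono is a mono. Every $\V$-strong-mono is a strong mono, i.e.\ a mono to which all epis are orthogonal, because all epis are $\V$-epis by \ref{lem:ordinary}(1).

Finally, $(\E,\M)$ is a $\V$-factorization-system on $\B$ exactly when $(\M,\E)$ is one on $\B^\op$. So the statements for 3 and 4 are those for 1 and 2 in $\B^\op$, with the two readings interchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} J.~Ad\'amek, H.~Herrlich, and G.~E. Strecker, \textit{Abstract and concrete categories}, Wiley, New York, 1990.

\bibitem{CHK} C.~Cassidy, M.~H\'ebert, and G.~M. Kelly, \textit{Reflective subcategories, localizations and factorization systems}, J. Austral. Math. Soc. Ser. A \textbf{38} (1985), 287--329.

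\bibitem{Day} B.~Day, \textit{On adjoint-functor factorisation}, Category Seminar (Sydney, 1972/1973), Lecture Notes in Math., vol.~420, Springer, 1974, pp.~1--19.

\bibitem{Dub} E.~J. Dubuc, \textit{Kan extensions in enriched category theory}, Lecture Notes in Math., vol.~145, Springer, 1970.

\bibitem{FK} P.~J. Freyd and G.~M. Kelly, \textit{Categories of continuous functors, I}, J. Pure Appl. Algebra \textbf{2} (1972), 169--191.

\bibitem{Ke69} G.~M. Kelly, \textit{Monomorphisms, epimorphisms, and pull-backs}, J. Austral. Math. Soc. \textbf{9} (1969), 124--142.

\bibitem{Ke82} G.~M. Kelly, \textit{Basic concepts of enriched category theory}, London Math. Soc. Lecture Note Ser., vol.~64, Cambridge University Press, 1982.

\bibitem{LW} R.~B.~B. Lucyshyn-Wright, \textit{Enriched factorization systems}, Theory Appl. Categ. \textbf{29} (2014), no.~18, 475--495. Numbering as in arXiv:1401.0315.

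\bibitem{LW25} R.~B.~B. Lucyshyn-Wright, \textit{$\V$-graded categories and $\V$-$\mathscr{W}$-bigraded categories: Functor categories and bifunctors over non-symmetric bases}, arXiv:2502.18557, 2025.

\bibitem{nLab} nLab, \textit{Enriched factorization system},\\ \texttt{ncatlab.org/nlab/show/enriched+factorization+system}.

\bibitem{Wood} R.~J. Wood, \textit{Indicial methods for relative categories}, Ph.D. thesis, Dalhousie University, 1976.

\end{thebibliography}

\end{document}
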